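# Asymptotic Optimality of Cross-Validation for Penalized Spline Estimators in Concave Extended Linear Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that leave-one-out cross-validation tunes penalized spline estimators optimally in concave extended linear models: the loss of the selected estimator, divided by the smallest loss among the candidates, tends to one. The theory covers regression, generalized regression, density estimation, hazard regression and quantile regression. It allows smoothing splines, functional ANOVA models with several penalty parameters, and joint selection of knots and penalties. For smooth likelihoods the search may run over a continuum, and the usual one-step approximations to cross-validation are optimal as well. For quantile regression the search runs over a grid and matches the best estimator in the continuum. This case rests on a new stability bound: deleting one observation moves a penalized quantile fit by less than the *square* of its estimation error.

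## 1. Introduction

Penalized splines (Eilers and Marx, 1996) are routinely fitted to binary, count, survival and quantile data, nearly always with penalty parameters estimated from the sample. Huang and Su (2021) obtained their rates of convergence throughout the class of concave extended linear models. That theory treats knots and penalties as deterministic. The choices it recommends depend on the unknown smoothness and are determined only up to constants, so it does not tell us how well the estimator used in practice performs.

For least squares this question has a classical answer. Following Craven and Wahba (1979), Li (1986, 1987) proved that cross-validation and related criteria are *asymptotically optimal*, meaning that the ratio of the achieved loss to the oracle loss tends to one. Andrews (1991) and Xu and Huang (2012) extended this to heteroscedastic and clustered data. C. J. Stone (1984) and Hall (1987) treated kernel density estimators. These results concern estimators with explicit linear formulas.

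Beyond least squares, cross-validation criteria for penalized likelihood were developed by O'Sullivan (1988), Xiang and Wahba (1996), Gu (2013) and Wood (2024), and for quantile splines by Yuan (2006) and Reiss and Huang (2012). The available theory addresses neighboring questions. Burman (1990) studied the cross-validatory choice of unpenalized generalized additive splines. M. Stone (1977), Wilson, Kasy and Mackey (2020), and Dæhlen, Hjort and Hobæk Haff (2026) related cross-validation to its approximations for smooth parametric losses. Rad and Maleki (2020) and Bellec (2025) treated proportional asymptotics, where the excess risk does not vanish. The oracle inequalities of van der Vaart, Dudoit and van der Laan (2006) need large validation sets and are vacuous for leave-one-out.

Our goal is to prove the analogue of Li's theorem for concave extended linear models. To our knowledge, no such theorem was available for penalized likelihood splines in this generality, or for penalized quantile regression even in one dimension.

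### 1.1. Concave extended linear models

Let $W,W_1,\dots,W_n$ be i.i.d., and let $\mathbb H$ be a linear space of bounded functions on a set $\mathcal U$. The contribution $l(h;W)$ to the log-likelihood is finite, concave and sup-norm continuous in $h\in\mathbb H$. The target $\eta_0\in\mathbb H$ maximizes its expectation (Huang, 2001). Put
$$\ell(h)=\frac1n\sum_{i=1}^n l(h;W_i),\qquad \mathcal K(h)=E\{l(\eta_0;W)-l(h;W)\}.$$
The loss $\mathcal K$ is the Kullback–Leibler divergence when $l$ is a true log-likelihood. In quantile regression it is the excess check loss.

### 1.2. Penalized spline estimators and cross-validation

A *candidate* $\gamma=(\mathbb G,J)$ consists of a linear space $\mathbb G\subset\mathbb H$ and a nonnegative quadratic form $J$, into which the penalty parameters are absorbed. The estimator $\hat\eta=\hat\eta_\gamma$ maximizes $\ell(g)-J(g)/2$ over $\mathbb G$.

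Deleting the terms $i\in I$ from the sum in $\ell$, and keeping the factor $1/n$, gives $\hat\eta_{-I}$. Ties are broken by any measurable rule that uses only the retained observations. The cross-validation criterion is
$$\mathrm{CV}(\gamma)=-\frac1n\sum_{i=1}^n l(\hat\eta_{-i};W_i).$$

For smooth $l$, let $\hat s_i$ be the gradient of $l(\cdot;W_i)$ at $\hat\eta$. Let $\hat H_0$ and $\hat H$ be the Hessians of $-\ell$ and $-\ell+J/2$ there. Two cheaper criteria are
$$\mathrm{ACV}=-\ell(\hat\eta)+\frac1{n^2}\sum_i\hat s_i^{\top}\hat H^{-1}\hat s_i,\qquad \mathrm{AIC}=-\ell(\hat\eta)+\frac1n\operatorname{tr}(\hat H^{-1}\hat H_0).$$
A third, NCV, is CV with each $\hat\eta_{-i}$ replaced by one Newton step from $\hat\eta$ (Wood, 2024). An undefined criterion is set to $+\infty$. A candidate $\hat\gamma$ is *selected* from a family $\Gamma$ if its criterion is within $1/n$ of the infimum over $\Gamma$.

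### 1.3. Overview of results

We prove that
$$\frac{\mathcal K(\hat\eta_{\hat\gamma})}{\inf_{\gamma\in\Gamma}\mathcal K(\hat\eta_\gamma)}\longrightarrow 1\quad\text{in probability}.\tag{1.1}$$
Theorem 3.1 identifies the loss, with its constant, uniformly over the candidates. Theorem 3.2 proves (1.1) for smooth likelihoods, and Theorem 3.3 proves it for the check loss. Corollary 3.4 gives primitive conditions for splines.

The check loss is the hard case. If $R$ is the risk, we must show that deleting one observation moves the fit by $o(R)$ in $L_2$. A quadratic approximation gives only $o(\sqrt R)$. The stability bound of Bousquet and Elisseeff (2002) is of order $1/(n\lambda)$, whereas a balanced univariate penalty of order $q$ has $R\asymp 1/(n\lambda^{1/(2q)})$.

Our argument uses the fact that, given the fit and the residual signs, the non-interpolated responses are independent. Hence there are many very small residuals, and they block every smooth displacement of the fit. The penalty blocks the rough displacements.

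The results have limits. Like Huang and Su, we keep the effective dimension below $\sqrt n$, here with a polynomial margin. For the check loss, CV is minimized over a grid, and we do not treat $\lambda$ below $\delta^{2q}$, where $\delta$ is the knot spacing. The diffusion and spectral examples in their supplement are not considered.

Section 2 collects known facts. Sections 3 and 4 state and prove the master theorems. Section 5 verifies their conditions for spline spaces, and Sections 6–9 treat the individual models.

### 1.4. Notation

Constants $c,C>0$ may change from line to line. They depend on neither $n$ nor the candidate, and $n$ is large throughout. We write $P_n$ and $P$ for the empirical and true means. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability smaller than any power of $n$. We write $\xi=O_*(x)$ if, for each $\kappa>0$, $|\xi|\le n^\kappa x$ w.o.p. These statements survive union bounds over polynomially many events.

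## 2. Preliminaries

### 2.1. Splines and penalty functionals

Our concrete setting is the functional ANOVA model on a unit cube $\mathcal U$ (C. J. Stone, 1994). Fix a collection $\mathcal S$ of nonempty sets of coordinates, and let $d=\max_{u\in\mathcal S}|u|$. Consider functions
$$g=g_\emptyset+\sum_{u\in\mathcal S}g_u,$$
where $g_\emptyset$ is constant, and $g_u$ depends on the coordinates in $u$ and integrates to zero in each of them. The components are orthogonal in $L_2$. For density estimation the constant is dropped. Univariate, additive and full tensor product models are special cases.

Fix integers $d/2<q\le m$, and put
$$J_q(f)=\sum_{|\alpha|=q}\frac{q!}{\alpha!}\int (D^\alpha f)^2,\qquad J_\lambda(g)=\sum_{u\in\mathcal S}\lambda_uJ_q(g_u).$$
In the space $\mathbb G_\delta$, each $g_u$ is a tensor product spline of degree $m$, with maximal knot spacing $\delta$ and bounded mesh ratio. In the space $\mathbb W$, each $g_u$ ranges over the Sobolev space $W^q$. This gives smoothing splines, and we then set $\delta=0$. For $\delta\le w\le1$, thinning the knots gives a spline subspace with spacing $\asymp w$.

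Call a component *$p$-smooth* if it lies in $W^p$ (one variable) or has bounded derivatives up to order $p$ (several variables). If $f$ is $p$-smooth for an integer $d/2<p\le m+1$, some spline $f_\delta$ satisfies
$$\|f-f_\delta\|_2\le C\delta^p,\quad \|f-f_\delta\|_\infty\le C\delta^{p-d/2},\quad J_q(f_\delta)\le C\delta^{2(p-q)\wedge0}.\tag{2.1}$$
See Huang and Su (2021, Proposition 2.1 and Section S.4). Centering $f_\delta$ in each coordinate preserves these bounds.

The spline components in the variables $u$ form a space of dimension $\asymp\delta^{-|u|}$, on which (Schumaker, 1981)
$$\|f\|_\infty^2\le C\delta^{-|u|}\|f\|_2^2,\qquad J_q(f)\le C\delta^{-2q}\|f\|_2^2.\tag{2.2}$$
For $f\in W^q$ and $0<w\le1$, the Sobolev and Poincaré inequalities give
$$\|f\|_\infty^2\le Cw^{-|u|}\{\|f\|_2^2+w^{2q}J_q(f)\},\qquad \inf_{\deg\pi<q}\|f-\pi\|_2^2\le CJ_q(f).\tag{2.3}$$

### 2.2. Probability inequalities

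For Hilbert-valued martingale differences $\xi_i$ and $k\ge2$ (Pinelis, 1994),
$$\Big\|\sum\xi_i\Big\|_{L^k}\le C_k\Big\|\Big(\sum E_{i-1}\|\xi_i\|^2\Big)^{1/2}\Big\|_{L^k}+C_k\big\|\max_i\|\xi_i\|\big\|_{L^k}.\tag{2.4}$$
In particular, for i.i.d. $\xi_i$ such that every moment of $\|\xi\|/x$ is bounded,
$$\|(P_n-P)\xi\|=O_*\big\{(E\|\xi\|^2/n)^{1/2}+x/n\big\}.\tag{2.5}$$

For a class of functions bounded by $x$, with variances at most $\sigma^2$, Talagrand's inequality (Bousquet, 2002) gives
$$\sup_f|(P_n-P)f|=O_*\Big\{E\sup_f|(P_n-P)f|+\sigma/\sqrt n+x/n\Big\}.\tag{2.6}$$
We bound the expectation by symmetrization and contraction (Ledoux and Talagrand, 1991).

Finally, let $|\cdot|$ be a seminorm on a Euclidean space and $G$ a standard Gaussian vector. The dual Sudakov inequality (Pajor and Tomczak-Jaegermann, 1986) says that the Euclidean unit ball has a $z$-net for $|\cdot|$ of cardinality at most
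$$\exp\{C(E|G|/z)^2\}.\tag{2.7}$$

## 3. Statement of the master theorems

### 3.1. Conditions

**Condition 3.1.** One of the following holds.

**(S)** The function $l(\cdot;W)$ is twice continuously differentiable on $\{g:\|g-\eta_0\|_\infty<1\}$. Write $s_W$ for its derivative at $\eta_0$ and $-H_W(g)$ for its second derivative at $g$. Set $\|h\|^2=EH_W(\eta_0)(h,h)$. There is a random measure $\mu_W$ on $\mathcal U$, whose total mass $U$ has all moments finite, such that
$$Es_W(h)=0,\quad Es_W(h)^2\ge c\|h\|^2,\quad |s_W(h)|\le\mu_W(|h|),\quad E\{(1+U)\mu_W(h^2)\}\le C\|h\|^2,$$
and, for $\|g-\eta_0\|_\infty<1$,
$$H_W(g)(h,h)\le\mu_W(h^2),\qquad |\{H_W(g)-H_W(\eta_0)\}(h,h)|\le\|g-\eta_0\|_\infty\,\mu_W(h^2).$$

**(Q)** Here $W=(X,Y)$ and $l(h;W)=-\rho_\tau(Y-h(X))$, where $\rho_\tau(t)=t(\tau-1_{t<0})$. The error $\varepsilon=Y-\eta_0(X)$ satisfies $P(\varepsilon\le0\mid X)=\tau$. On an interval $[-B_0,B_0]$ it has a conditional density with $c\le f(t|x)\le C$ and $|f(t|x)-f(0|x)|\le C|t|^\alpha$, for some $\alpha>0$. Set
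$$\|h\|^2=E\{f(0|X)h(X)^2\},\qquad s_W(h)=(\tau-1_{\varepsilon<0})h(X),$$
and let $\mu_W$ be the unit mass at $X$. The first display in (S) then holds.

Write $\|g\|_J^2=\|g\|^2+J(g)$ and $Z=P_ns$. For a candidate $(\mathbb G,J)$, define $\bar\eta,\zeta_i\in\mathbb G$ by
$$\bar\eta=\arg\min_{g\in\mathbb G}\{\|g-\eta_0\|^2+J(g)\},\qquad \langle\zeta_i,v\rangle_J=s_{W_i}(v)\quad(v\in\mathbb G).$$
Put $\bar\zeta=n^{-1}\sum\zeta_i$. The *linearized estimator* and its risk are
$$\tilde\eta=\bar\eta+\bar\zeta,\qquad R=R_\gamma=\tfrac12\|\bar\eta-\eta_0\|^2+\tfrac1{2n}E\|\zeta_1\|^2 .$$

For a nonnegative form $B$, let $\operatorname{tr}_JB=\sum_\nu B(e_\nu,e_\nu)$, where $(e_\nu)$ is an orthonormal basis of $(\mathbb G,\|\cdot\|_J)$. The effective dimension is $D=D_J=\sum_\nu\|e_\nu\|^2$. We also put $V=E\|\zeta_1\|_J^2$, so that $V\le CD$.

Fix $0<a\le1/2$. The next condition is a version, with a polynomial margin, of the rate condition in Corollary 3.3 of Huang and Su (2021). It is imposed only on the weakest penalty.

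**Condition 3.2.** Each space $\mathbb G$ occurring in $\Gamma$ has a base form $J_0$. Either $J_0=0$, or all penalties on $\mathbb G$ are multiples $tJ_0$ with $t\ge1$. The space is a separable Hilbert space under $\|\cdot\|_{J_0}$. Let $A=1\vee\sup_g\|g\|_\infty/\|g\|_{J_0}$, and let $\eta^*$ be the function $\bar\eta$ for $J_0$. Then
$$A^2\le n^{1/2-a},\qquad \|\eta^*-\eta_0\|_\infty+A\{\|\eta^*-\eta_0\|^2+J_0(\eta^*)\}^{1/2}\le n^{-a}.$$

It follows that $\sum_\nu e_\nu(x)^2\le A^2$, $D\le CA^2$ and $\|\zeta_i\|_J\le AU_i$.

**Condition 3.3.** (i) Every candidate has $nR\ge n^a$ and $D\le CnR$. Some candidate has $R\le n^{-1/2-a}$.

(ii) There is a subfamily of at most $n^C$ candidates such that every $(\mathbb G,J)\in\Gamma$ has a neighbor $(\mathbb G,J')$ in it with $|J-J'|\le n^{-5}J'$.

### 3.2. The loss of the estimator

Put $\varrho=n^{-a/2}/A$. Call a candidate *regular* if $\|\bar\eta-\eta^*\|\le\varrho/2$, and *oversmoothed* otherwise.

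**Theorem 3.1.** *Assume Conditions 3.1–3.3. There is $c>0$ such that, w.o.p., the following hold simultaneously over $\Gamma$.*

*(i) For a regular candidate and $|I|\le2$, including $I=\emptyset$, maximizers $\hat\eta_{-I}$ exist. All of them satisfy $\|\hat\eta_{-I}-\eta_0\|_\infty\le n^{-a/3}$ and*
$$\|\hat\eta_{-I}-\tilde\eta\|_J^2\le n^{-c}R,\qquad |\mathcal K(\hat\eta_{-I})-R|\le n^{-c}R .$$
*Moreover, $|\ell(\eta_0)-\ell(\hat\eta)+V/n-R|\le n^{-c}R$.*

*(ii) For an oversmoothed candidate, $\hat\eta$ exists, and both $\mathcal K(\hat\eta)$ and $\ell(\eta_0)-\ell(\hat\eta)$ exceed $n^{-1/2}/40$.*

*In particular, $\inf_\Gamma\mathcal K(\hat\eta_\gamma)=\{1+O(n^{-c})\}\inf_\Gamma R_\gamma$.*

### 3.3. Optimality of cross-validation

**Theorem 3.2.** *Assume Conditions 3.1(S), 3.2 and 3.3. Let $\hat\gamma$ be selected by CV, NCV or ACV. If $Es_W(h)^2=\|h\|^2$ for all $h$, AIC may also be used. Then, for some $c>0$, w.o.p.,*
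$$\mathcal K(\hat\eta_{\hat\gamma})\le(1+n^{-c})\inf_{\gamma\in\Gamma}\mathcal K(\hat\eta_\gamma).\tag{3.1}$$

For the check loss we require that strengthening the penalty reduce the effective dimension.

**Condition 3.4.** Every candidate satisfies $\|g\|_\infty^2\le(nR)^{1-a}\{\|g\|^2+(nR)^{1/4}J(g)\}$ for all $g\in\mathbb G$.

**Theorem 3.3.** *Assume Conditions 3.1(Q) and 3.2–3.4, and let $|\Gamma|\le n^{a^2/2}$. If $\hat\gamma$ is selected by CV, then (3.1) holds with probability at least $1-Cn^{-a^2/4}$.*

### 3.4. Summary

Return to the setting of Section 2.1. Fix $\epsilon>0$ and $C_0\ge q$. Call a spacing $\delta$ *admissible* if $n^{-1/2+\epsilon}\le\delta^d\le n^{-\epsilon}$. Call it *fine* if in addition $\delta^{2(p\wedge q)}\le n^{-1/2-\epsilon}$. For small $\epsilon$, the spacing $n^{-1/(2d+1)}$ is fine for every $p$, so $p$ need not be known. We consider two families.

- **(A)** The spaces are $\mathbb G_\delta$, for at most $n^{C_0}$ admissible meshes, at least one of them fine. Each $\lambda_u$ ranges separately over $\{0\}\cup[n^{-C_0},n^{C_0}]$.
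- **(B)** For a fine $\delta_0$, the space is $\mathbb W$ or one $\mathbb G_\delta$ with $\delta\le\delta_0$. A common parameter $\lambda_u=\lambda$ ranges over $[\delta_0^{2q},n^{C_0}]$.

**Corollary 3.4.** *Suppose $\|\cdot\|\asymp\|\cdot\|_2$ on $\mathbb H$. Suppose $\eta_0$ has the ANOVA form of Section 2.1, with $p$-smooth components for an integer $d/2<p\le m+1$, and that some component is not a polynomial of degree below $q$.*

*(i) Under (S), the conclusion of Theorem 3.2 holds for families (A) and (B).*

*(ii) Under (Q), restrict (A) to $n^{o(1)}$ meshes, including a fine one, and to $\lambda_u\ge\delta^{2q}$. For either family, minimize CV over a geometric grid of ratio $1+1/\log n$ in each parameter, starting at its lower endpoint. Then (1.1) holds, with the infimum taken over the whole continuum.*

Sections 6–9 verify the assumptions on the likelihood.

Rate adaptation is a by-product. Take family (A) with a dyadic sequence of spacings covering the admissible range, and $\epsilon$ small. By (2.1) and (5.1) below, the candidate with $\delta\asymp n^{-1/(2p+d)}$ has $R\le Cn^{-2p/(2p+d)}$, on taking $\lambda=0$ under (S), or $\lambda_u=\delta^{2q}$ under (Q) with $p\le q$. The cross-validated estimator therefore attains the optimal rate of C. J. Stone (1982) without knowledge of $p$.

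## 4. Proof of the master theorems

Put $M=n^{-a/3}$ and $\mathcal N=\{g\in\mathbb G:\|g-\eta_0\|_\infty\le M\}$. Condition 3.2 gives
$$\varrho^2\ge n^{-1/2},\qquad A^2/n+\|\eta^*-\eta_0\|^2+J_0(\eta^*)\le2n^{-a}\varrho^2.\tag{4.1}$$
It also shows that $\mathcal N$ contains every ball $\{\|g-\eta^*\|_{J_0}\le C\varrho\}$. In particular, a candidate with $R\le n^{-1/2-a}$ is regular.

Adding two optimality inequalities shows that replacing $J_0$ by $tJ_0$, with $t>1$, cannot increase the value of $J_0$ at the optimizer. Hence $J_0(\bar\eta)\le J_0(\eta^*)$. If $\|\bar\eta-\eta^*\|\le\varrho$, it follows that $\|\bar\eta-\eta^*\|_{J_0}\le2\varrho$ and $R\le C\varrho^2$.

### 4.1. Two approximation lemmas

**Lemma 4.1.** *Let $J\ge J_0$, $g_0\in\mathbb G$ and $r>0$ be nonrandom. Suppose that $\mathcal B=\{g:\|g-g_0\|_J\le r\}\subset\mathcal N$ and $\|g_0-\eta_0\|^2+(1+D_J)/n\le Cr^2$. Then, for a constant $0<b\le a/6$ and $h=g-\eta_0$,*
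$$\sup_{g\in\mathcal B}\Big\{\big|\mathcal K(g)-\tfrac12\|h\|^2\big|+\big|\ell(\eta_0)-\ell(g)-\tfrac12\|h\|^2+Z(h)\big|\Big\}=O_*(n^{-b}r^2).$$

*Proof.* Write $h=h_0+v$, where $h_0=g_0-\eta_0$ and $\|v\|_J\le r$.

Under (S), let $B$ be either $H_W(\eta_0)$ or the form $(h,h')\mapsto\mu_W(hh')$. Its Hilbert–Schmidt norm on $(\mathbb G,\|\cdot\|_{J_0})$ is at most its trace, which is at most $UA^2$. By (2.5),
$$\sup_{v\in\mathbb G}\frac{|(P_n-P)B(v,v)|}{\|v\|_{J_0}^2}=O_*(A^2/\sqrt n)=O_*(n^{-a}).\tag{4.2}$$

The functional $B(h_0,\cdot)$ has norm at most $A\{U\mu_W(h_0^2)\}^{1/2}\le AUM$. Also $B(h_0,h_0)\le M\{U\mu_W(h_0^2)\}^{1/2}$. Since $EU\mu_W(h_0^2)\le Cr^2$ and $n^{-1/2}\le Cr$, (2.5) gives, uniformly in $v$,
$$(P_n-P)B(h_0,v)=O_*(Ar^2/\sqrt n),\qquad (P_n-P)B(h_0,h_0)=O_*(Mr^2).$$
Thus $\sup_{\mathcal B}|(P_n-P)B(h,h)|=O_*(Mr^2)$. The claim follows by applying $P$ and $P_n$ to the Taylor bound
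$$\big|l(\eta_0;W)-l(g;W)+s_W(h)-\tfrac12H_W(\eta_0)(h,h)\big|\le M\mu_W(h^2).$$

Under (Q), we have $l(\eta_0;W)-l(g;W)=-s_W(h)+\beta(h(X))$. Here $\beta(t)=(t-\varepsilon)_+$ if $\varepsilon\ge0$, and $\beta(t)=(\varepsilon-t)_+$ otherwise. Integration gives
$$\mathcal K(g)=P\beta(h)=\tfrac12\|h\|^2\{1+O(M^\alpha)\}.$$
On $[-M,M]$, the function $\beta$ vanishes at zero and has Lipschitz constant $1_{|\varepsilon|\le M}$. Hence $|\beta(h)|\le M$ and $P\beta(h)^2\le CMr^2$. Symmetrization, contraction and the Cauchy–Schwarz inequality yield
$$E\sup_{\mathcal B}|(P_n-P)\beta(h)|\le Cr\sqrt{M/n}+Cr\Big\{\frac1nE\,1_{|\varepsilon|\le M}\sum_\nu e_\nu(X)^2\Big\}^{1/2}\le C\sqrt M\,r^2.$$
Now apply (2.6). ∎

**Lemma 4.2.** *For a fixed candidate with $\|\bar\eta-\eta^*\|\le\varrho$, each of*
$$\tfrac12\|\tilde\eta-\eta_0\|^2-R,\qquad \|\bar\zeta\|_J^2-V/n,\qquad Z(\bar\eta-\eta_0)$$
*is $O_*(n^{-a/2}R)$. Also $(P_n-P)\operatorname{tr}_JB=O_*(1)$ for $B=s_W\otimes s_W$, and under (S) for the two forms in (4.2).*

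*Proof.* The traces are at most $A^2(1+U)^2$, and $A^2\le\sqrt n$. So (2.5) proves the last assertion.

For $f\in\mathbb H$, define $f'\in\mathbb G$ by $\langle f',v\rangle_J=\langle f,v\rangle$ for all $v\in\mathbb G$. Then $\|f'\|_J\le\|f\|$ and $\langle\zeta_i,f\rangle=s_{W_i}(f')$. Let $\bullet$ denote either of the two inner products. It follows that $E\langle\zeta_i,v\rangle_\bullet^2\le C\|v\|_J^2$.

With $S_i=\zeta_1+\dots+\zeta_i$,
$$\|S_n\|_\bullet^2=\sum_i\|\zeta_i\|_\bullet^2+2\sum_i\langle\zeta_i,S_{i-1}\rangle_\bullet .$$
The first sum is $nE\|\zeta_1\|_\bullet^2+O_*(n)$, by (2.5). For $k\ge4$, (2.4) bounds the $L^k$ norm of each $\|S_i\|_J$ by $C_k\sqrt{n(1+D)}$. A second use of (2.4) bounds the $L^k$ norm of the martingale term by $C_kn\sqrt{1+D}$. Therefore
$$\|\bar\zeta\|_\bullet^2=n^{-1}E\|\zeta_1\|_\bullet^2+O_*(\sqrt{1+D}/n).$$

Next, (2.5) gives $Z(f)=O_*(\|f\|/\sqrt n+\|f\|_\infty/n)$. Apply this to $f=\bar\eta-\eta_0$, which has $\|f\|_\infty\le M$. Apply it also to $f'$, which has $\|f'\|_\infty\le A\|f\|$ and $Z(f')=\langle\bar\zeta,f\rangle$. By Condition 3.3(i), all the errors are $O_*(\sqrt{R/n})$, and $\sqrt{R/n}\le n^{-a/2}R$. ∎

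### 4.2. Proof of Theorem 3.1

We use the convexity argument of Hjort and Pollard (1993); compare Lemma 4.1 of Huang and Su (2021). Let $F(g)=\ell(\eta_0)-\ell(g)+J(g)/2$.

*Regular candidates.* Lemma 4.2 gives $\|\bar\zeta\|_J\le r/2$ w.o.p., where $r=C_1\sqrt R$ and $C_1$ is large. Lemma 4.1 applies to the ball $\mathcal B$ with center $\bar\eta$ and radius $r$.

Both lemmas hold simultaneously for all regular candidates. To see this, take a union bound over their neighbors in Condition 3.3(ii), using balls of twice the radius. Solutions of $\langle w,\cdot\rangle_J=L(\cdot)$ and $\langle w',\cdot\rangle_{J'}=L(\cdot)$ satisfy $\|w-w'\|_{J'}\le Cn^{-5}\|w\|_J$. Traces change by a factor $1+O(n^{-5})$. On the event $\max_iU_i\le n^{1/4}$, passing to the neighbor therefore changes each quantity in Lemma 4.2 by $O(n^{-3})$. It also puts $\mathcal B$ inside the neighbor's enlarged ball.

Completing the square, we obtain on $\mathcal B$
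$$F(g)=\text{const}+\tfrac12\|g-\tilde\eta\|_J^2+O_*(n^{-b}R).\tag{4.3}$$
On $\mathcal N$ we have $|l(g;W_i)-l(\eta_0;W_i)|\le CU_i$. Deleting two observations thus changes $F$ by a constant plus $O_*(1/n)$, and (4.3) remains valid.

Let $\omega$ bound the error in (4.3). The objective is larger on the sphere $\|g-\tilde\eta\|_J=3\sqrt\omega$ than at its center. By convexity and weak lower semicontinuity, minimizers exist and all lie inside this sphere. Hence $\|\hat\eta_{-I}-\tilde\eta\|_J^2=O_*(n^{-b}R)$.

Lemmas 4.1 and 4.2 now give the assertion on $\mathcal K$. They also give the assertion on $\ell$, because
$$Z(\hat\eta-\eta_0)=Z(\bar\eta-\eta_0)+\|\bar\zeta\|_J^2+\langle\bar\zeta,\hat\eta-\tilde\eta\rangle_J=V/n+O_*(n^{-b/2}R).$$

*Oversmoothed candidates.* Apply Lemma 4.1 to $\mathcal B_0=\{\|g-\eta^*\|_{J_0}\le\varrho\}$. By (2.5), the functional $Z$ has norm $O_*(A/\sqrt n)$ on $(\mathbb G,\|\cdot\|_{J_0})$. Together with (4.1), this shows that w.o.p., uniformly on $\mathcal B_0$,
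$$\Phi(g)=\tfrac12\|g-\eta_0\|^2+o(\varrho^2)=\tfrac12\|g-\eta^*\|^2+o(\varrho^2)\tag{4.4}$$
for both $\Phi=\mathcal K$ and $\Phi=\ell(\eta_0)-\ell$. For every $J\ge J_0$, it follows that on $\mathcal B_0$
$$F(g)=\text{const}+\tfrac12\|g-\bar\eta\|_J^2+o(\varrho^2),\tag{4.5}$$
with an error that does not depend on $J$.

Take $J=J_0$ first. By convexity, this objective is coercive, and its minimizers are within $o(\varrho)$ of $\eta^*$ in $\|\cdot\|_{J_0}$. Consequently $\hat\eta$ exists for every $J$. The monotonicity noted after (4.1) gives $J_0(\hat\eta)=o(\varrho^2)$.

Suppose that $\|\hat\eta-\eta^*\|\le\varrho/4$. Then $\|\hat\eta-\bar\eta\|_J>\varrho/4$. Move from $\hat\eta$ toward $\bar\eta$ by a $\|\cdot\|_J$-distance $\varrho/4$. Both endpoints lie in $\mathcal B_0$, and by (4.5) the objective falls by at least $\varrho^2/32-o(\varrho^2)$. This contradicts optimality.

Hence the segment from $\eta^*$ to $\hat\eta$ contains a point $g'$ with $\|g'-\eta^*\|=\varrho/4$, and $g'\in\mathcal B_0$. By (4.4), $\Phi(g')>\varrho^2/40>\Phi(\eta^*)$. Convexity gives $\Phi(\hat\eta)\ge\Phi(g')$, and (4.1) proves (ii). The last assertion follows from Condition 3.3(i). ∎

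### 4.3. Proof of Theorem 3.2

Every criterion is at least $-\ell(\hat\eta)$. For CV, adding the optimality inequalities for $\hat\eta$ and $\hat\eta_{-i}$ gives $l(\hat\eta_{-i};W_i)\le l(\hat\eta;W_i)$. For NCV the same inequality follows from concavity. For ACV and AIC the added terms are nonnegative.

It therefore suffices to prove, simultaneously for regular candidates, that
$$\text{criterion}+\ell(\eta_0)=R\{1+O(n^{-c})\}.\tag{4.6}$$
Indeed, Theorem 3.1(ii) and Condition 3.3(i) then rule out the selection of an oversmoothed candidate. So $R_{\hat\gamma}\le\{1+O(n^{-c})\}\inf R$, and Theorem 3.1 gives (3.1) after decreasing $c$.

Regard gradients and Hessians as vectors and operators in $(\mathbb G,\|\cdot\|_J)$. By (4.2) and (S), the Hessian of $F$ is $\mathrm{Id}+O_*(M)$ in operator norm, uniformly on $\mathcal N$ and over $J$. Deleting an observation changes it by at most $U_iA^2/n$.

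The leave-one-out objective has gradient $\hat s_i/n$ at $\hat\eta$. Both $\hat\eta$ and $\hat\eta_{-i}$ lie in the convex set $\mathcal N$, so
$$\Delta_i:=\hat\eta_{-i}-\hat\eta=-n^{-1}\{\mathrm{Id}+O_*(M)\}\hat s_i .$$
The Newton step has the same form. In either case, Taylor's formula gives
$$l(\hat\eta;W_i)-l(\hat\eta+\Delta_i;W_i)=-\langle\hat s_i,\Delta_i\rangle_J+O(U_iA^2\|\Delta_i\|_J^2)=\{1+O_*(M)\}\|\hat s_i\|_J^2/n .$$
Thus CV, NCV and ACV all equal $-\ell(\hat\eta)+\{1+O_*(M)\}n^{-2}\sum_i\|\hat s_i\|_J^2$.

Integrating the Hessian from $\eta_0$ to $\hat\eta$ gives $\langle\hat s_i-\zeta_i,v\rangle_J^2\le M^2U_i\,\mu_{W_i}(v^2)$. Sum over $v=e_\nu$, average over $i$, and use Lemma 4.2. This yields
$$n^{-1}\sum_i\|\hat s_i-\zeta_i\|_J^2=O_*\{M^2(1+D)\}.$$
Lemma 4.2 also gives $n^{-1}\sum_i\|\zeta_i\|_J^2=V+O_*(1)$. Since $1+D\le CnR$, each of the three criteria equals $-\ell(\hat\eta)+V/n+O_*(MR)$. Theorem 3.1(i) now gives (4.6).

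For AIC, (S) and Lemma 4.2 give
$$\operatorname{tr}(\hat H^{-1}\hat H_0)=\{1+O_*(M)\}\operatorname{tr}\hat H_0=D+O_*(1+MD).$$
The assumed information identity gives $D=V$, so (4.6) holds here too. ∎

### 4.4. Proof of Theorem 3.3

The main ingredient is proved in Section 9.

**Proposition 4.3 (deletion stability).** *Assume Conditions 3.1(Q) and 3.2–3.4. For each regular candidate, w.o.p.,*
$$\max_{i\ne j}\|\hat\eta_{-i}-\hat\eta_{-\{i,j\}}\|\le CR\,(nR)^{-a/2}.$$

We convert this into (4.6) by a covariance identity familiar from the stability literature (Kale, Kumar and Vassilvitskii, 2011; Lei, 2025).

Fix a regular candidate. Let $g_I=\hat\eta_{-I}$ if this estimator exists and $\|\hat\eta_{-I}-\eta_0\|_\infty\le1$. Otherwise let $g_I=\eta_0$. Then $g_I$ does not depend on the observations in $I$. Put
$$\xi_i(g)=l(\eta_0;W_i)-l(g;W_i)-\mathcal K(g).$$
By Theorem 3.1(i), w.o.p.,
$$\mathrm{CV}+\ell(\eta_0)=\frac1n\sum_i\xi_i(g_i)+R\{1+O(n^{-c})\}.$$

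For $i\ne j$,
$$E\,\xi_i(g_i)\xi_j(g_j)=E\big[\{\xi_i(g_i)-\xi_i(g_{ij})\}\{\xi_j(g_j)-\xi_j(g_{ij})\}\big].$$
Each of the three additional products has mean zero, as one sees by integrating first over $W_i$ or $W_j$.

The check loss is Lipschitz, so $E\{\xi_i(g)-\xi_i(g')\}^2\le C\|g-g'\|^2$ for fixed $g$ and $g'$. Use this conditionally, together with Theorem 3.1 and Proposition 4.3. The exceptional events contribute negligibly, because the functions $g_I$ are bounded. We obtain
$$E\Big\{\frac1n\sum_i\xi_i(g_i)\Big\}^2\le \frac{CR}n+CR^2(nR)^{-a}\le CR^2n^{-a^2}.$$

By Chebyshev's inequality, the average exceeds $n^{-a^2/8}R$ in absolute value with probability at most $Cn^{-3a^2/4}$. A union bound over $\Gamma$ proves (4.6) with probability at least $1-Cn^{-a^2/4}$. The first two paragraphs of Section 4.3 complete the proof. ∎

## 5. Verifying the conditions for spline spaces

This section proves Corollary 3.4. The constant $a$ is taken small enough for each of the following steps. Put $p_*=p\wedge q$, so that $p_*>d/2$, and let
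$$w_u=1\wedge(\delta\vee\lambda_u^{1/(2q)}),\qquad N_\lambda=\sum_{u\in\mathcal S}w_u^{-|u|}.$$

*Effective dimension.* Apply (2.2) or (2.3) to each component, and use their orthogonality in $L_2$. This gives
$$\|g\|_\infty^2\le CN_\lambda\|g\|_J^2,\qquad D\le CN_\lambda,\qquad 2R\le\inf_{g\in\mathbb G}\{\|g-\eta_0\|^2+J(g)\}+CN_\lambda/n.\tag{5.1}$$

For a lower bound, diagonalize $J$ in a $\|\cdot\|$-orthonormal basis $(\phi_\nu)$, with eigenvalues $\rho_\nu$. Then
$$E\|\zeta_1\|^2=\sum_\nu\frac{Es_W(\phi_\nu)^2}{(1+\rho_\nu)^2}.$$
For each $u$ with $\lambda_u\le1$, take the spline components on a thinned mesh of spacing $\asymp w_u$. Together they span a subspace of dimension at least $cN_\lambda-C$. On it, (2.2) gives $J(g)\le C\|g\|^2$. The min–max principle yields
$$nR\ge cN_\lambda-C.\tag{5.2}$$

*Condition 3.2.* In family (A), take $J_0=0$ and $\delta_0=\delta$. In family (B), take $J_0$ to be the penalty with $\lambda=\delta_0^{2q}$. In both cases $A^2\le C\delta_0^{-d}\le Cn^{1/2-\epsilon}$.

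Let $g$ be the approximant (2.1) on a mesh of spacing $\asymp\delta_0$. Then $\|g-\eta_0\|^2+J_0(g)\le C\delta_0^{2p_*}$. The same bound holds for $\eta^*$, so $\|\eta^*-g\|_{J_0}\le C\delta_0^{p_*}$. The second expression in Condition 3.2 is therefore at most $C\delta_0^{p_*-d/2}\le n^{-a}$.

*Condition 3.3.* For a fine $\delta_0$ and $\lambda_u=\delta_0^{2q}$, (2.1) and (5.1) give $R\le Cn^{-1/2-\epsilon}$. A geometric grid of ratio $1+n^{-5}$ gives part (ii).

For the lower bound on $R$, let $\eta_{0u}$ be a component that is not a polynomial of degree below $q$. The normal equations for $\bar\eta$ are
$$\lambda_uJ_q(\bar\eta_u,v_u)=\langle\eta_0-\bar\eta,v_u\rangle,\qquad v\in\mathbb G.\tag{5.3}$$
Taking $v=\bar\eta$ gives $\lambda_uJ_q(\bar\eta_u)\le C\|\bar\eta-\eta_0\|$. If $\|\bar\eta-\eta_0\|$ is below a small constant, then $J_q(\bar\eta_u)\ge c$ by (2.3). Hence $\|\bar\eta-\eta_0\|\ge c(1\wedge\lambda_u)$.

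If $\lambda_u\ge n^{-1/4}$, this gives $nR\ge c\sqrt n$. Otherwise $N_\lambda\ge n^{\epsilon/d}\wedge n^{1/(8q)}$, and (5.2) applies. In both cases $nR\ge n^a$. Now (5.1) and (5.2) give $D\le CN_\lambda\le CnR$. This proves part (i) of the corollary.

*Condition 3.4.* Suppose every $\lambda_u\ge\delta^{2q}$. Multiplying $\lambda$ by $(nR)^{1/4}$ replaces $N_\lambda$ by at most
$$C\{1+N_\lambda(nR)^{-1/(8q)}\}\le C(nR)^{1-1/(8q)}.$$
So (5.1) gives Condition 3.4.

*Passing from the grid to the continuum.* Let $|\lambda_u'-\lambda_u|\le\kappa\lambda_u$ for all $u$, where $\kappa\le1/2$. Subtracting normal equations and using (5.3),
$$\langle\bar\eta'-\bar\eta,v\rangle_{J'}=\sum_u(\lambda_u-\lambda_u')J_q(\bar\eta_u,v_u)\le C\kappa\|\bar\eta-\eta_0\|\,\|v\|.$$
Thus $\|\bar\eta'-\bar\eta\|\le C\kappa\sqrt R$. Also $\|\zeta_1'-\zeta_1\|\le C\kappa\|\zeta_1\|_J$, and $V\le CnR$. It follows that $R'=R\{1+O(\kappa)\}$.

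The grid has $n^{o(1)}$ points, and its smallest $R$ is within a factor $1+O(1/\log n)$ of the infimum over the continuum. Apply Theorem 3.3 to the grid, and Theorem 3.1 to both the grid and the continuum. This proves part (ii). ∎

## 6. Application I: regression and generalized regression

Let $W=(X,Y)$ and $l(h;W)=\varphi(h(X),Y)$, where $\varphi$ is concave and three times continuously differentiable in its first argument.

**Assumption (GR).** The density of $X$ is bounded away from zero and infinity, and $\sup_xE(|Y|^k\mid X=x)<\infty$ for every $k$. For $t$ in any bounded set, the first three derivatives of $\varphi(t,y)$ are at most $C(1+|y|)$ in absolute value. At $t=\eta_0(X)$,
$$E(\varphi'\mid X)=0,\qquad E(\varphi'^2\mid X)\ge c,\qquad -E(\varphi''\mid X)\ge c.$$

Take $\mu_W$ to be the point mass at $X$ with weight $C(1+|Y|)$. The mean value theorem gives (S), and $\|\cdot\|\asymp\|\cdot\|_2$.

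This covers least squares and logistic, probit and Poisson regression. CV, NCV and ACV remain optimal under heteroscedasticity or overdispersion. AIC is optimal when the likelihood is correctly specified.

## 7. Application II: probability density estimation

Let $W=X$ have density proportional to $e^{\eta_0}$. Let $\mathbb H$ consist of the bounded functions with integral zero, and put $l(h;X)=h(X)-\log\int e^h$.

**Assumption (DEN).** The function $\eta_0$ is bounded.

Here $s_W(h)=h(X)-Eh(X)$, and $H_W(g)(h,h)$ is the variance of $h$ under the density proportional to $e^g$. Thus $Es_W(h)^2=\|h\|^2\asymp\|h\|_2^2$ on $\mathbb H$.

The derivative of this variance along $g-\eta_0$ is a third cumulant, bounded by $C\|g-\eta_0\|_\infty\|h\|_2^2$. So (S) holds, with $\mu_W$ a constant multiple of the sum of Lebesgue measure and the unit mass at $X$. All four criteria are optimal.

## 8. Application III: counting process regression

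Let $N(t)$, $0\le t\le T$, be a counting process with intensity $Y(t)e^{\eta_0(X(t))}$. The processes $Y(t)\in\{0,1\}$ and $X(t)\in\mathcal U$ are predictable. The log-likelihood is
$$l(h;W)=\int h(X(t))\,dN(t)-\int Y(t)e^{h(X(t))}\,dt.$$

**Assumption (CP).** The function $\eta_0$ and the count $N(T)$ are bounded; for censored survival data, $N(T)\le1$. Also $E\int Y(t)h(X(t))^2\,dt\asymp\|h\|_2^2$.

The score is a martingale integral. Its mean is zero and its variance is $E\int Yh(X)^2e^{\eta_0(X)}dt=\|h\|^2$. The Hessian is $H_W(g)(h,h)=\int Yh(X)^2e^{g(X)}dt$.

Take $\mu_W(h)=C\int h(X)(dN+Y\,dt)$. Its mass is bounded, and (S) follows. All four criteria are optimal.

## 9. Application IV: quantile regression

**Assumption (QR).** Condition 3.1(Q) holds, and the density of $X$ is bounded away from zero and infinity.

Then $\|\cdot\|\asymp\|\cdot\|_2$, as Corollary 3.4 requires. No moments of $Y$ are needed. It remains to prove Proposition 4.3, which uses only the conditions in its statement.

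Fix a regular candidate and delete one observation. All indices below refer to the remaining sample. Let $\check g$ be the minimizer of
$$F_1(g)=\frac1n\sum_i\rho_\tau(Y_i-g(X_i))+\frac12J(g)$$
that has the smallest $\|\cdot\|_J$ norm. Put $\hat\varepsilon_i=Y_i-\check g(X_i)$ and $\sigma_i=\operatorname{sgn}\hat\varepsilon_i\in\{-1,0,1\}$. Let $\mathcal F$ be generated by the $X_i$, the sign pattern $\sigma$, and those $Y_i$ with $\sigma_i=0$. If no minimizer exists, $\sigma$ takes a dummy value, and we exclude that event below.

### 9.1. Conditional independence of the residuals

The next lemma draws a probabilistic consequence from an invariance property noted by Koenker and Bassett (1978).

**Lemma 9.1.** *The fit $\check g$ is $\mathcal F$-measurable. Given $\mathcal F$, the $Y_i$ with $\sigma_i\ne0$ are independent. Each has the law of $Y$ given $X=X_i$, conditioned on $\sigma_i\{Y-\check g(X_i)\}>0$.*

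*Proof.* Fix the design. Suppose the responses are changed without changing any sign $\operatorname{sgn}\{Y_i-\check g(X_i)\}$. Near $\check g$, the old and new objectives differ by a constant. By convexity $\check g$ remains a minimizer, and the two solution sets coincide near $\check g$. These sets are convex, so $\check g$ remains the minimizer of smallest norm.

Now fix a pattern $\sigma$ with zero set $I_0$. Let $y^{(k)}$ agree with $y$ on $I_0$ and equal $\sigma_ik$ elsewhere. Let $\Omega_\sigma$ be the set of values $y_{I_0}$ for which $y^{(k)}$ has pattern $\sigma$ for some integer $k$. By invariance, the fit is then the same for all larger $k$. Call it $g_\sigma$; it depends only on the design and $y_{I_0}$.

Applying invariance in both directions, we see that $y$ has pattern $\sigma$ if and only if
$$y_{I_0}\in\Omega_\sigma\quad\text{and}\quad\sigma_i\{y_i-g_\sigma(X_i)\}>0\ \text{ for all }i\notin I_0.$$
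In that case $\check g=g_\sigma$. Given the design and $y_{I_0}$, this is a product event in the other responses. ∎

### 9.2. Proof of Proposition 4.3

Write $\Theta=nR$, so that $n^a\le\Theta\le n$. Put
$$J_1=\Theta^{1/4}J,\qquad A_1=\Theta^{(1-a)/2},\qquad t=\Theta^{1-a/2}/n .$$
Condition 3.4 says that $\|v\|_\infty\le A_1\|v\|_{J_1}$. Moreover, $t\le R\to0$ and
$$nt/A_1^2=\Theta^{a/2}\ge n^{a^2/2}.\tag{9.1}$$

*Step 1: a basic inequality.* Let $\check g+\Delta$ minimize $F_1$, or minimize $F_1$ with one more observation deleted. The check loss is 1-Lipschitz, so $F_1(\check g+\Delta)-F_1(\check g)\le\|\Delta\|_\infty/n$.

Expand the left side using the subgradient equation at $\check g$. The linear terms cancel. An observation with $\sigma_i\ne0$ contributes $n^{-1}(\sigma_i\Delta(X_i)-|\hat\varepsilon_i|)_+$, and one with $\sigma_i=0$ contributes a nonnegative amount. Hence
$$\sum_i\big(\sigma_i\Delta(X_i)-|\hat\varepsilon_i|\big)_++\frac n2J(\Delta)\le A_1\|\Delta\|_{J_1}.\tag{9.2}$$

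*Step 2: both signs are well represented.* Let
$$\mathcal V=\{v\in\mathbb G:\|v\|_{J_1}=1,\ \|v\|^2\ge1/2\}.$$
Let $\Omega$ be the event that $\check g$ exists, $\|\check g-\eta_0\|_\infty\le B_0/4$, and
$$\frac1n\sum_i(\sigma_iv(X_i))_+^2\ge c_1\quad\text{for all }v\in\mathcal V.\tag{9.3}$$
This event is $\mathcal F$-measurable. We claim that it holds w.o.p. for a small constant $c_1$.

The first two requirements follow from Theorem 3.1. Given them, $\sigma_i$ agrees with $\sigma_i'=\operatorname{sgn}(\varepsilon_i)1_{|\varepsilon_i|>B_0/2}$ whenever $\sigma_i'\ne0$. So it suffices to prove (9.3) for the signs $\sigma_i'$.

By (Q), $E(\sigma'v(X))_+^2\ge c\|v\|^2$. On $\mathcal V$ we have $\|v\|_{J_0}\le1$ and $\|v\|_\infty\le A$. Contraction with Lipschitz constant $2A$, followed by (2.6), bounds the uniform deviation of the empirical mean by $O_*(A^2/\sqrt n)=O_*(n^{-a})$. This proves the claim.

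*Step 3: every smooth direction meets many small residuals.* Work conditionally on $\mathcal F$, on the event $\Omega$. We use a separate net at each amplitude, in the spirit of Rudelson and Vershynin (2008).

Let $z_0=\sqrt{c_1/2}$, and consider the $O(\log n)$ levels $z=2^kz_0\le A_1$, $k\ge0$. Values $\sigma_iv(X_i)$ below $z_0$ contribute at most $c_1/2$ to (9.3). Hence each $v\in\mathcal V$ has a level $z$ with
$$\#\{i:\sigma_iv(X_i)\ge z\}\ge n_z:=\frac{c_2n}{z^2\log n}.\tag{9.4}$$

Each evaluation $v\mapsto v(X_i)$ has norm at most $A_1$. Apply (2.7) on the span of their representers, with the seminorm $\max_i|v(X_i)|$. Its Gaussian mean is at most $A_1\sqrt{2\log 2n}$. So the unit ball of $\|\cdot\|_{J_1}$ has a $z/4$-net $\mathcal V_z$, depending only on the design, with
$$\log|\mathcal V_z|\le CA_1^2(\log n)/z^2 .$$
For $w\in\mathcal V_z$, the set $I_w=\{i:\sigma_iw(X_i)\ge3z/4\}$ is $\mathcal F$-measurable.

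By Lemma 9.1 and the lower bound on the density, the events $\{|\hat\varepsilon_i|\le t\}$ with $\sigma_i\ne0$ are conditionally independent. Each has conditional probability at least $ct$. If $|I_w|\ge n_z$, Chernoff's bound shows that at least $c_3tn_z$ of these events occur in $I_w$, except with probability $\exp(-c_4tn_z)$.

By (9.1), $c_4tn_z\ge2\log|\mathcal V_z|$. Since $z\le A_1$, we also have $tn_z\ge c_2n^{a^2/2}/\log n$. Thus w.o.p. the count holds for all levels and all such net points simultaneously.

Given $v\in\mathcal V$, choose $z$ as in (9.4) and a point $w\in\mathcal V_z$ within $z/4$ of $v$. Then
$$\{i:\sigma_iv(X_i)\ge z\}\subset I_w\subset\{i:\sigma_iv(X_i)\ge z/2\}.$$
We conclude that, w.o.p., every $v\in\mathcal V$ has a level $z\in[z_0,A_1]$ with
$$\#\{i:\sigma_iv(X_i)\ge z/2,\ |\hat\varepsilon_i|\le t\}\ge c_3tn_z.\tag{9.5}$$

*Step 4: conclusion.* Suppose $\Delta\ne0$, and write $\Delta=\vartheta v$ with $\vartheta=\|\Delta\|_{J_1}$.

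If $v\notin\mathcal V$, then $J(\Delta)\ge\Theta^{-1/4}\vartheta^2/2$. Inequality (9.2) gives
$$\vartheta\le4\Theta^{1/4}A_1/n\le4t.$$

If $v\in\mathcal V$ and $\vartheta\ge4t/z_0$, each index in (9.5) contributes at least $\vartheta z/4$ to the sum in (9.2). That sum is then at least
$$c_3tn_z\,\frac{\vartheta z}4\ \ge\ \frac{c\,nt}{A_1\log n}\,\vartheta\ >\ A_1\vartheta,$$
by (9.1). This contradicts (9.2).

In every case, $\|\Delta\|\le\vartheta\le Ct=CR(nR)^{-a/2}$. The bound applies to every minimizer of $F_1$, and to every minimizer after one further deletion. The triangle inequality and a union bound over the first deleted observation prove Proposition 4.3. ∎
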